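# $L_2$ boosting in kernel regression with logarithmically many steps

Claude

*Autonomous unpublished manuscript*

We study $L_2$ boosting of the Nadaraya–Watson smoother when the bandwidth is divided by a constant after each block of a fixed number of steps. We prove that the boosted weights are localized and reproduce polynomials up to an error of any prescribed order. No smoothness of the design is needed, and the result holds up to the boundary, on manifolds and on a class of fractals. Consequently, $O(\log n)$ steps give the minimax rate for Hölder classes of arbitrarily high order, and a local stopping rule adapts to the smoothness at every point and attains the optimal uniform rate. We also show that no path of shorter order contains optimal iterates for a whole range of smoothness, and that boosting with a single bandwidth may need a power of $n$ steps.

## 1. Introduction

Boosting began with two findings of Schapire (1990) and Freund (1995). A learner that is only slightly better than guessing can be made as accurate as one likes, and the number of calls to it need only be logarithmic in the required accuracy. Friedman (2001) and Bühlmann and Yu (2003) carried the method over to regression, where one smooths the current residuals and adds the result to the fit. This is $L_2$ boosting, an iterated form of the twicing of Tukey (1977). Bühlmann and Yu showed that a boosted smoothing spline can exploit more smoothness than the spline itself. The number of steps in their result is a power of the sample size $n$.

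A natural weak learner in regression is the Nadaraya–Watson smoother. Its bias is of second order in the bandwidth when the design density is smooth, and only of first order at a boundary or when the density is rough. Di Marzio and Taylor (2008) studied its boosted version. Park, Lee and Ha (2009) proved that, in one dimension, a fixed number of steps attains the optimal rate for a regression function of smoothness $\nu$. They required a design density of smoothness $\nu-1$ and stayed away from the boundary, and they asked whether tuning on a test bed adapts to an unknown $\nu$. Cornillon, Hengartner and Matzner-Løber (2008) showed that the iteration diverges for kernels that are not positive definite. Among related spectral methods, the higher-order results of Green, Balakrishnan and Tibshirani (2021) for graph Laplacians also need a smooth density, together with boundary conditions. Those of Lin and Reimherr (2025) for a fixed Gaussian kernel need exponentially small regularization.

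Residual fitting with decreasing bandwidths is known as the Laplacian pyramid (Rabin and Coifman (2012)), and in approximation theory as multiscale quasi-interpolation. Leeb (2019) pointed out its connection with boosting and proved convergence at the data points, with a stability bound that grows as the points become dense. Franz and Wendland (2023) analysed multilevel quasi-interpolation on regular grids. For scattered data, Sharon, Sherbu Cohen and Wendland (2023) observed numerically that the scheme converges faster than its building block, and posed the proof of such an improvement as an open question. See also Abas and Sharon (2025).

In this paper, we prove a regression counterpart of both of the original findings on boosting. If each bandwidth of a geometric sequence is used a fixed number of times, then the boosted Nadaraya–Watson weights behave like those of a local polynomial fit of any prescribed degree. This holds at every point of the support and without any smoothness of the design. The minimax rates, which are classical for local polynomials, are thus reached by $O(\log n)$ passes of local averaging. We obtain spatial adaptation from a local stopping rule, and we answer the test bed question affirmatively for this algorithm. Finally, we show that the order $\log n$ cannot be improved for a path that covers a range of smoothness, and that a fixed bandwidth can be exponentially slower.

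## 2. Main results

Let $(X_i,Y_i)$, $1\le i\le n$, be independent copies of $(X,Y)$, and let $m(x)=E(Y|X=x)$. The law $P$ of $X$ has compact support $\mathcal X\subset\mathbb R^d$, and $P_n$ is the empirical law of the $X_i$. For a function $g$ on $\mathcal X$, put
$$
S_hg(x)=\frac{\sum_{i}K((x-X_i)/h)\,g(X_i)}{\sum_{i}K((x-X_i)/h)},
$$
with $0/0=0$. Given integers $b\ge2$ and $q\ge1$, let $r=b^q$ and $h_k=b^{-k}$.

### *Algorithm ($L_2$ boosting with decreasing bandwidths).*

Step 1 *(Initialization): Set $\hat m=0$.*

Step 2 *(Iteration): For $k=0,1,2,\ldots$, repeat (i) and (ii) $r$ times, and call the result $\hat m_k$.*

(i) *Form the residuals $Y_i-\hat m(X_i)$.*

(ii) *Add to $\hat m$ their Nadaraya–Watson fit with bandwidth $h_k$.*

The estimate $\hat m_k$ uses $r(k+1)$ steps. With $R_k=(I-S_{h_k})^r$, and with $Y$ read as any function taking the value $Y_i$ at $X_i$, we have
$$
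\hat m_k(x)=(I-R_k\cdots R_0)Y(x)=\sum_{i=1}^nW_{k,i}(x)Y_i. \tag{1}
$$

We write $\Pi_s$ for the polynomials of degree less than $s$, and $|p|_{y,t}=\max_\beta t^{|\beta|}|\partial^\beta p(y)|$. The closed ball with centre $y$ and radius $t$ is $B(y,t)$, and $\hat K(\omega)=\int e^{-i\omega\cdot u}K(u)\,du$. Our assumptions are as follows.

**(K)** $K$ is a symmetric $C^\infty$ probability density with $\hat K>0$. There is $\kappa>0$ such that $K$ and each of its derivatives are $O(e^{-2\kappa|u|})$ and, for every $\delta>0$,
$$
|\hat K(\omega+\zeta)|\le C_\delta\hat K(\omega)^{1-\delta},\qquad \omega\in\mathbb R^d,\ \zeta\in\mathbb C^d,\ |\zeta|\le\kappa .
$$

**(A1)** There are $\rho\in(0,d]$ and $c_0>0$ such that $c_0t^\rho\le P(B(x,t))\le t^\rho/c_0$ for $x\in\mathcal X$ and $0<t\le1$.

**(A2)** For every integer $s\ge1$ there is $C_s$ with the following property. If $y\in\mathcal X$, $0<t\le1$, $p\in\Pi_s$ and $|p|_{y,1}\le1$, then some $\tilde p\in\Pi_s$ satisfies
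$$
|p(x)-\tilde p(x)|\le C_s|x-y|^s\quad(x\in\mathcal X),\qquad
|\tilde p|_{y,t}\le C_s\Big(\sup_{\mathcal X\cap B(y,t)}|p|+t^s\Big).
$$

The Gaussian kernel and products of logistic kernels satisfy (K). So do some compactly supported kernels. For an example, multiply the density with characteristic function $e^{-|\omega|^{1/2}}$ by $\psi*\psi$, where $\psi\ge0$ is a symmetric bump function of Gevrey order $3/2$, and normalize. Then $|\hat K(\omega+\zeta)|\le Ce^{-|\omega|^{1/2}}\le C'\hat K(\omega)$.

The design conditions cover three cases.

- *Domains.* Any measurable density bounded above and below on the closure of a bounded Lipschitz domain is allowed. Each $\mathcal X\cap B(y,t)$ contains a ball of radius $ct$, so (A2) holds with $\tilde p=p$.
- *Manifolds.* The same densities are allowed on a compact $C^\infty$ submanifold of dimension $\rho$, with or without boundary. Write the manifold near $y$ as a graph over its tangent space, and let $\tilde p$ be the Taylor polynomial of $p$ in the tangent coordinates. The projection of $\mathcal X\cap B(y,t)$ contains a ball of radius $ct$, which gives (A2).
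- *Fractals.* If (A1) holds with $\rho>d-1$, then $\mathcal X$ preserves Markov's inequality (Jonsson and Wallin (1984), Chapter II). This is (A2) with $\tilde p=p$.

Our first theorem is deterministic. It applies to distinct points $X_1,\dots,X_n\in\mathcal X$ such that
$$
c_1t^\rho\le P_n(B(x,t))\le t^\rho/c_1,\qquad x\in\mathcal X,\ t_0\le t\le1. \tag{2}
$$

**Theorem 1.** *Assume (K) and (A2). Fix $c_1>0$, $\rho\in(0,d]$, and integers $N\ge1$ and $q\ge3(N+d)$. There is $b_0$ such that, for each $b\ge b_0$, the following holds with a constant $C$ that does not depend on $n$, $k$, $t_0$ or the design points. If (2) holds and $h_k\ge Ct_0$, then, for all $x,x'\in\mathcal X$ with $|x-x'|\le h_k$ and all $p\in\Pi_N$,*
$$
|W_{k,i}(x)|\le\frac{C}{nh_k^\rho}\Big(1+\frac{|x-X_i|}{h_k}\Big)^{-N}, \tag{3}
$$
$$
\Big|\sum_{i}W_{k,i}(x)p(X_i)-p(x)\Big|\le Ch_k^N|p|_{x,1}, \tag{4}
$$
$$
|W_{k,i}(x)-W_{k,i}(x')|\le\frac{C}{nh_k^\rho}\,\frac{|x-x'|}{h_k}. \tag{5}
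$$

Inequality (3) says that the weights remain bounded and localized however many blocks are run. Inequality (4) says that they act as a kernel of order $N$ which has adjusted itself to the design and to the boundary, although the learner reproduces only constants.

For $\nu>0$, let $L_\nu(m,x)$ be the infimum of all $L$ for which some $p\in\Pi_\nu$ satisfies $|p|_{x,1}\le L$ and $|m(y)-p(y)|\le L|y-x|^\nu$ for all $y\in\mathcal X$. Put
$$
\mathcal F(\nu,L)=\Big\{m:\sup_{x\in\mathcal X}L_\nu(m,x)\le L\Big\}.
$$
These classes contain the restrictions to $\mathcal X$ of the usual Hölder balls.

Let $\mathcal E_n$ be the event that the $X_i$ are distinct and (2) holds with $t_0=t_n=(n^{-1}\log^{3/2}n)^{1/\rho}$. Under (A1), and for a suitable $c_1$, the probability of $\mathcal E_n^c$ is smaller than every power of $1/n$. This follows from Chernoff's bound, applied for each dyadic $t$ to balls centred on a $t/4$-net of $\mathcal X$, which has $O(t^{-\rho})$ points.

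**Theorem 2.** *Assume (K), (A1), (A2) and $\operatorname{Var}(Y|X)\le\sigma^2$. Let $N$, $q$ and $b$ be as in Theorem 1, and let $0<\nu\le N-d-1$. On $\mathcal E_n$, for all $x\in\mathcal X$ and all $k$ with $h_k\ge Ct_n$,*
$$
E[(\hat m_k(x)-m(x))^2|X_1,\dots,X_n]\le C\Big\{L_\nu(m,x)^2h_k^{2\nu}+\frac{\sigma^2}{nh_k^\rho}\Big\}. \tag{6}
$$
*In particular, if $h_k\asymp n^{-1/(2\nu+\rho)}$, then $\hat m_k$ uses $O(\log n)$ steps and*
$$
\sup_{m\in\mathcal F(\nu,L)}\ \sup_{x\in\mathcal X}E(\hat m_k(x)-m(x))^2=O\big(n^{-2\nu/(2\nu+\rho)}\big).
$$

This is the minimax rate (Stone (1982)). The usual lower bound applies under (A1), which supplies of the order of $t^{-\rho}$ disjoint balls, each with probability of order $t^\rho$.

We consider two data-driven rules. The first stops separately at each $x$, following Lepski, Mammen and Spokoiny (1997) and Goldenshluger and Lepski (2011). Let $k_n$ be the largest $k$ for which every $B(X_i,h_k)$ contains at least $\log^2n$ design points. Put
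$$
\tau_k(x)=4\sigma\Big\{d\log n\sum_iW_{k,i}(x)^2\Big\}^{1/2},\qquad
\Delta_k(x)=\max_{k\le l\le k_n}\big\{|\hat m_l(x)-\hat m_k(x)|-\tau_l(x)-\tau_k(x)\big\}_+ .
$$
Let $\hat k(x)$ minimize $\Delta_k(x)+\tau_k(x)$ over $k\le k_n$.

The second rule uses an independent test bed of size $n$, when $|Y|\le\Lambda$. Take any $G_n\to\infty$ with $G_n\le n$. Among the estimates with $b,q\le G_n$ and $k\le G_n\log n$, truncated to $[-\Lambda,\Lambda]$, let $\tilde m$ have the smallest squared prediction error on the test bed.

**Theorem 3.** *Assume (K), (A1) and (A2).*

*(a) Suppose that $E[e^{u(Y-m(X))}|X]\le e^{u^2\sigma^2/2}$ for all real $u$, and let $N$, $q$ and $b$ be as in Theorem 1. For large $n$, with probability at least $1-1/n$,*
$$
|\hat m_{\hat k(x)}(x)-m(x)|\le C\min_{k\le k_n}\bigg\{\min\big(L_\nu(m,x)h_k^\nu,\|m\|_\infty\big)+\sigma\sqrt{\frac{\log n}{nh_k^\rho}}\bigg\}
$$
*simultaneously for all $x\in\mathcal X$ and $0<\nu\le N-d-1$. On the same event, $h_{k_n}\asymp(n^{-1}\log^2n)^{1/\rho}$.*

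*(b) If $|Y|\le\Lambda$, then, for every $\nu>0$ and $L>0$,*
$$
\sup_{m\in\mathcal F(\nu,L)}E\int(\tilde m-m)^2\,dP=O\big(n^{-2\nu/(2\nu+\rho)}\big).
$$

Part (a) gives the optimal uniform rate $(\log n/n)^{\nu/(2\nu+\rho)}$ on $\mathcal F(\nu,L)$, over the whole support, from a single path of $O(\log n)$ steps.

It also covers inhomogeneous functions. Suppose that $\mathcal X=[0,1]$ and that $m$ has smoothness $\nu$ between finitely many jumps. At distance $u$ from the jumps, $L_\nu(m,x)\le Cu^{-\nu}$. The squared error there is at most $C\{\log n/(nu)\}^{2\nu/(2\nu+1)}$ once $u\ge(\log n)^C/n$, and it is bounded everywhere. The integrated squared error is therefore $O\{(\log n/n)^{2\nu/(2\nu+1)}\}$.

Part (b) needs no knowledge of $\rho$ or $b_0$, and no upper bound on $\nu$. If $G_n$ grows slowly enough, its total number of steps exceeds $\log n$ by an arbitrarily slowly growing factor.

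We now prepare the proof of Theorem 1. A block of $r$ steps shrinks a locally polynomial error by a power of $r$, but makes it rougher by another power of $r$. Dividing the bandwidth by $b$ makes the new error look locally polynomial again. Induction over levels with a large scale ratio is familiar from multilevel interpolation (Floater and Iske (1996), Wendland (2010)). There each level solves a linear system, whereas here the gain has to come from averaging alone.

Put $s=2q+N+1$. In Lemmas 1–4, the constants $c$, $C$ and $C_0$ depend only on $K,\mathcal X,\rho,c_1,N$ and $q$. In particular, they do not depend on $b$ or $r$. Let $C_0t_0\le h\le1$ with $C_0$ large, and write
$$
S=S_h,\qquad \mu=h^{-\rho}P_n,\qquad F(x)=\int K((x-y)/h)\,\mu(dy).
$$
Partition $\mathbb R^d$ into cubes $Q$ of diameter $h$, keep those that meet $\mathcal X$, and choose $x_Q\in Q\cap\mathcal X$. By (2), $\mu(Q)\le C$. Since $\hat K>0$, we have $K(0)>0$. Hence $c\le F\le C$ at all points within distance $ch$ of $\mathcal X$.

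A *weight for $h$* is a positive function $w$ on $\mathcal X$ such that
$$
w(x)\le w(y)(1+|x-y|/h)^N,\qquad x,y\in\mathcal X.
$$
It is also a weight for every smaller bandwidth. Define
$$
\|g\|_w=\sup_{\mathcal X}\frac{|g|}{w},\qquad
[g]_h=\sup_{x\in\mathcal X}\frac1{w(x)}\Big(\int_{B(x,2h)}g^2\,d\mu\Big)^{1/2},
$$
so that $[g]_h\le C\|g\|_w$. Let $\|g\|_{s,w}$ be the smallest $L$ such that, for every $y\in\mathcal X$, some $p_y\in\Pi_s$ satisfies
$$
|p_y|_{y,1}\le Lw(y),\qquad |g(x)-p_y(x)|\le Lw(y)|x-y|^s\quad(x\in\mathcal X).
$$
Finally, for a multi-index $\beta$, put
$$
T_\beta g(x)=\frac1{F(x)}\int\Big(\frac{x-y}h\Big)^\beta K\Big(\frac{x-y}h\Big)g(y)\,\mu(dy).
$$

**Lemma 1.** *For $r\ge1$, $0\le j\le r$ and $|\beta|<s$,*
$$
[(I-S)^jg]_h\le Cr^{1/20}\|g\|_w,\qquad [(I-S)^rT_\beta g]_h\le Cr^{-2/5}\|g\|_w .
$$

**Proof.** Rescale so that $h=1$. We work in $L_2(F\mu)$, whose norm $\|\cdot\|$ is equivalent to that of $L_2(\mu)$. Let $\tilde g(\omega)=\int e^{-i\omega\cdot y}g(y)\mu(dy)$. For a Schwartz function $G$,
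$$
\Big\langle\phi,\,F^{-1}\!\int G(\cdot-y)g(y)\,\mu(dy)\Big\rangle=(2\pi)^{-d}\int\hat G\,\overline{\tilde\phi}\,\tilde g\,d\omega. \tag{7}
$$
Thus $S$ is self-adjoint and nonnegative. Being a Markov operator, it satisfies $S\le I$.

Put $V_a(g)=(2\pi)^{-d}\int\hat K^a|\tilde g|^2$, so that $V_1(g)=\langle g,Sg\rangle$. For $z\in\mathbb Z^d$,
$$
\int_{z+[0,1]^d}|\tilde g|^2\le C\int e^{-|\omega-z|^2/2}|\tilde g|^2\,d\omega
\le C\iint e^{-|x-y|^2/2}|g(x)g(y)|\,\mu(dx)\mu(dy)\le C\|g\|^2 .
$$
Since $\hat K$ decreases faster than any power, summation over $z$ gives $V_{1/2}(g)\le C\|g\|^2$. Set $\delta=1/\{40(N+d)\}$. By $\hat K\le1$ and Hölder's inequality,
$$
V_1(g)\le V_{1-\delta}(g)\le CV_1(g)^{1-2\delta}\|g\|^{4\delta}\le C\|g\|^2. \tag{8}
$$

By (K) and Cauchy's estimates, $|\partial^\beta\hat K|\le C\hat K^{3/4}$. So (7) gives
$$
|\langle\phi,T_\beta g\rangle|\le CV_1(\phi)^{1/2}V_{1/2}(g)^{1/2}\le CV_1(\phi)^{1/2}\|g\|.
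$$
Replace $\phi$ by $(I-S)^r\phi$, and use $\lambda(1-\lambda)^{2r}\le1/r$ on $[0,1]$. This yields
$$
\|(I-S)^rT_\beta\|\le Cr^{-1/2}. \tag{9}
$$

We localize this bound by exponential conjugation, a device of Combes and Thomas (1973). For $\eta\in\mathbb R^d$ with $|\eta|\le\kappa$, let $S_\eta=e^{\eta\cdot x}Se^{-\eta\cdot x}$ and $H=S_\eta-S$. In (7), $H$ corresponds to $\hat G(\omega)=\hat K(\omega+i\eta)-\hat K(\omega)$. By (K) and Schwarz's lemma, this is at most $C|\eta|\hat K(\omega)^{1-\delta}$ in modulus. Hence
$$
|\langle g,Hg\rangle|\le C|\eta|V_{1-\delta}(g),\qquad \|Hg\|\le C|\eta|V_{1-\delta}(g)^{1/2}.
$$
Also, $\|Sg\|^2\le V_1(g)$ and $\|(I-S)g\|^2\le\|g\|^2-V_1(g)$. Expanding the square, and then using (8) and Young's inequality, we get
$$
\|(I-S_\eta)g\|^2\le\|g\|^2-V_1(g)+C|\eta|V_{1-\delta}(g)\le\big(1+C|\eta|^{1/(2\delta)}\big)\|g\|^2 .
$$
For $|\eta|=\kappa r^{-2\delta}$, it follows that $\|(I-S_\eta)^j\|\le C$ for all $j\le r$. The conjugate of $T_\beta$ is also bounded, since its kernel decays exponentially.

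Choose $\eta$ in the direction of $x-x_Q$. For $U=(I-S)^j$ and for $U=(I-S)^rT_\beta$, we obtain
$$
\|1_{B(x,2)}U1_Q\|\le C\exp(-\kappa r^{-2\delta}|x-x_Q|).
$$
For the second operator, a weighted geometric mean of this bound and (9) gives
$$
\|1_{B(x,2)}U1_Q\|\le Cr^{-9/20}\exp(-\kappa r^{-2\delta}|x-x_Q|/10).
$$
Now $\|g1_Q\|\le C\|g\|_w\,w(x)(1+|x-x_Q|)^N$, and
$$
\sum_Q(1+|x-x_Q|)^N\exp(-\kappa r^{-2\delta}|x-x_Q|/10)\le Cr^{2\delta(N+d)}=Cr^{1/20}.
$$
Summation over $Q$ proves both assertions. □

**Lemma 2.** *If $\int_{B(x,2h)}|v|\,d\mu\le w(x)$ for all $x\in\mathcal X$, then $\|Sv\|_w+h^s\|Sv\|_{s,w}\le C$.*

**Proof.** Let $y\in\mathcal X$ and $l\le s$. Sum over the cubes $Q$ and use the exponential decay in (K). On $B(y,ch)$, the derivatives of order $l$ of the numerator $\int K((\cdot-z)/h)v(z)\mu(dz)$ are then at most $Ch^{-l}w(y)$, and those of $F$ are at most $Ch^{-l}$. As $F\ge c$ there, the derivatives of $Sv$ are at most $Ch^{-l}w(y)$.

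Thus $\|Sv\|_w\le C$, and the Taylor polynomial $p_y\in\Pi_s$ of $Sv$ satisfies $|p_y|_{y,h}\le Cw(y)$ and
$$
|Sv(x)-p_y(x)|\le Cw(y)(|x-y|/h)^s
$$
for $|x-y|\le ch$. For the other $x\in\mathcal X$, the right side bounds each of the two terms on the left, because $w$ is a weight and $s\ge N$. □

**Lemma 3.** *Let $M=h^s\|g\|_{s,w}<\infty$. For each $y\in\mathcal X$ there is $\tilde p_y\in\Pi_s$ such that*
$$
|g(x)-\tilde p_y(x)|\le CMw(y)(|x-y|/h)^s\quad(x\in\mathcal X),\qquad |\tilde p_y|_{y,h}\le C([g]_h+M)w(y).
$$
*In particular, $\|g\|_w\le C([g]_h+M)$.*

**Proof.** Let $\Gamma$ be the supremum of $|g|$ on $\mathcal X\cap B(y,h)$. Apply (A2), with $t=h$, to $p_y/\{\|g\|_{s,w}w(y)\}$. This gives the first inequality, together with $|\tilde p_y|_{y,h}\le C\{\Gamma+Mw(y)\}$.

Choose $x_0\in\mathcal X\cap B(y,h)$ with $|g(x_0)|\ge\Gamma/2$. On $B(y,2h)$, the gradient of $\tilde p_y$ is at most $C\{\Gamma+Mw(y)\}/h$. So, for a small $c$,
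$$
|g|\ge\Gamma/4-CMw(y)\quad\text{on }\mathcal X\cap B(x_0,ch).
$$
This set lies in $B(y,2h)$, and by (2) its $\mu$-measure is bounded below. Hence $\Gamma\le C([g]_h+M)w(y)$, which gives the second inequality. The last assertion follows from $g(y)=\tilde p_y(y)$. □

The next lemma describes the effect of one block. Put
$$
D_h(g)=\|g\|_w+r^{1/2}h^s\|g\|_{s,w}.
$$

**Lemma 4.** *There is $b_0$ such that, if $b\ge b_0$, $r=b^q$, $C_0bt_0\le h\le1$ and $w$ is a weight for $h$, then*
$$
D_{h/b}\big((I-S)^rg\big)\le b^{-N}D_h(g).
$$

**Proof.** Write $R=(I-S)^r$, $M=h^s\|g\|_{s,w}$ and $D=D_h(g)$, and assume that $D<\infty$. Take the polynomials $\tilde p_y$ of Lemma 3, and put $a_\beta(y)=h^{|\beta|}\partial^\beta\tilde p_y(y)/\beta!$. Average the identity $g(x)=\tilde p_y(x)+\{g(x)-\tilde p_y(x)\}$ over $y$, using the Nadaraya–Watson weights at $x$. This gives
$$
g=\sum_{|\beta|<s}T_\beta a_\beta+g_*,\qquad \|a_\beta\|_w\le C(\|g\|_w+M),\qquad \|g_*\|_w\le CM .
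$$
By Lemma 1,
$$
[Rg]_h\le Cr^{-2/5}(\|g\|_w+M)+Cr^{1/20}M\le Cr^{-2/5}D .
$$

Next, $Rg=g-Sv$ with $v=\sum_{j<r}(I-S)^jg$, and Lemma 1 gives $[v]_h\le Cr^{21/20}D$. By the Cauchy–Schwarz inequality and Lemma 2,
$$
M':=(h/b)^s\|Rg\|_{s,w}\le Cb^{-s}r^{21/20}D .
$$

Apply Lemma 3 with bandwidth $h/b$, noting that $[Rg]_{h/b}\le b^{d/2}[Rg]_h$. We obtain
$$
D_{h/b}(Rg)\le C\big(b^{d/2}[Rg]_h+r^{1/2}M'\big)\le C\big(b^{d/2}r^{-2/5}+b^{-s}r^2\big)D .
$$
Since $r=b^q$, $q\ge3(N+d)$ and $s=2q+N+1$, the right side is at most $Cb^{-N-1/2}D$. As $C$ does not depend on $b$, the lemma follows. □

**Proof of Theorem 1.** From now on, constants may depend on $b$. Take $w=1$ and $p\in\Pi_N$. Since $\mathcal X$ is bounded, $D_1(p)\le C|p|_{x,1}$. Repeated use of Lemma 4 gives
$$
\sup_{\mathcal X}|R_k\cdots R_0p|\le Ch_k^N|p|_{x,1}.
$$
By (1), this is (4).

Let $\mathbf 1_i$ be the indicator of the point $X_i$. Telescoping in (1) gives
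$$
W_{k,i}=\sum_{j=0}^kR_k\cdots R_{j+1}u_j,\qquad u_j=(I-R_j)\mathbf 1_i=\sum_{l<r}(I-S_{h_j})^lS_{h_j}\mathbf 1_i .
$$
For the $j$th term, take $w(x)=(1+|x-X_i|/h_j)^{-N}$, which is a weight for $h_j$. With $h=h_j$,
$$
\int_{B(x,2h)}\mathbf 1_i\,d\mu\le3^N(nh_j^\rho)^{-1}w(x).
$$
So Lemma 2 gives $D_{h_j}(S_{h_j}\mathbf 1_i)\le C/(nh_j^\rho)$. The same lemma gives $D_{h_j}(S_{h_j}g)\le CD_{h_j}(g)$ for every $g$. As $r$ is fixed,
$$
D_{h_{j+1}}(u_j)\le D_{h_j}(u_j)\le C/(nh_j^\rho).
$$
Lemma 4 now yields
$$
D_{h_{k+1}}(R_k\cdots R_{j+1}u_j)\le C(h_k/h_j)^N/(nh_j^\rho). \tag{10}
$$
Since $(h_k/h_j)^Nw(x)\le(1+|x-X_i|/h_k)^{-N}$ and $\sum_{j\le k}h_j^{-\rho}\le Ch_k^{-\rho}$, we obtain (3).

Finally, apply Lemma 3 with $h=h_k$ and $y=x$ to the $j$th term. By (10) and $w\le1$, this term changes by at most $C(nh_j^\rho)^{-1}|x-x'|/h_k$ between $x$ and $x'$. Summation over $j$ gives (5). □

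**Proof of Theorem 2.** Summing (3) over the cubes gives
$$
\sum_i|W_{k,i}(x)|\,(1+|x-X_i|/h_k)^{N-d-1}\le C. \tag{11}
$$
Write $m=p+(m-p)$, with $p$ as in the definition of $L_\nu(m,x)$. By (4) and (11),
$$
\Big|\sum_iW_{k,i}(x)m(X_i)-m(x)\Big|\le C\min\big(L_\nu(m,x)h_k^\nu,\|m\|_\infty\big). \tag{12}
$$
By (3) and (11), $\sum_iW_{k,i}(x)^2\le C/(nh_k^\rho)$. This proves (6).

Off $\mathcal E_n$, we still have $\sum_i|W_{k,i}(x)|\le1+2^{r(k+1)}$. This is at most a power of $n$ when $k=O(\log n)$, so the contribution of $\mathcal E_n^c$ to the risk is negligible. □

**Proof of Theorem 3.** (a) Condition on a design in $\mathcal E_n$. By (2), $h_{k_n}\asymp(n^{-1}\log^2n)^{1/\rho}$. Hence, for large $n$, Theorem 1 applies to all $k\le k_n$.

Put $\varepsilon_i=Y_i-m(X_i)$ and $\xi_k(x)=\sum_iW_{k,i}(x)\varepsilon_i$. For each $k\le k_n$, take an $n^{-2}h_k$-net of $\mathcal X$ with at most $Cn^{2d+1}$ points. Each of the inequalities
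$$
|\xi_k(x)|\le\tfrac34\tau_k(x),\qquad |\varepsilon_i|\le3\sigma(d\log n)^{1/2}
$$
fails with probability at most $2n^{-9d/2}$. So they hold for all $k$, all net points and all $i$, except with probability $O(n^{-3/2}\log n)$.

By (5), each $W_{k,i}$ changes by $O(n^{-2})$ between a point and its nearest net point. Moreover, $S_h1=1$ implies $\sum_iW_{k,i}(x)=1$, and so $\sum_iW_{k,i}(x)^2\ge1/n$. It follows that $|\xi_k(x)|\le\tau_k(x)$ for all $x\in\mathcal X$ and $k\le k_n$, when $n$ is large.

Fix $x$ and $k$, and let $U_k$ be the right side of (12). It bounds the bias of $\hat m_l(x)$ for all $k\le l\le k_n$, so $\Delta_k\le2U_k$. Whether $\hat k\le k$ or $\hat k>k$, the definitions give
$$
|\hat m_{\hat k}-\hat m_k|\le\Delta_k+\tau_k+\Delta_{\hat k}+\tau_{\hat k}\le2(\Delta_k+\tau_k).
$$
Hence $|\hat m_{\hat k}-m|\le5U_k+3\tau_k$. Since $\tau_k\le C\sigma\{\log n/(nh_k^\rho)\}^{1/2}$, this proves (a).

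(b) We use Theorem 7.1 of Györfi, Kohler, Krzyżak and Walk (2002). It states that, if $Y$ and all of $J$ candidates are bounded by $\Lambda$, then the expected integrated squared error of the test bed choice is at most twice that of the best candidate plus $C\Lambda^2(1+\log J)/n$. Here $\log J=O(\log n)$. Given $\nu$, take $N=\lceil\nu\rceil+d+1$, $q=3(N+d)$ and $b=b_0$. For large $n$, the candidates include the truncation of the estimate in Theorem 2, and truncation does not increase its error. □

Lemma 4 involves only the points used in the block at hand. On a Lipschitz domain, each block may therefore use its own quasi-uniform set of sites, with fill distance a sufficiently small multiple of $h_k$. For noiseless values of a function in $\mathcal F(s,L)$, the uniform error after block $k$ is then $O(h_k^N)$. The operator $S_h$ is Shepard's approximant, which has order one on scattered data. Thus, for kernels satisfying (K) and with each level repeated, multiscale correction raises this order to any prescribed value. This answers the question of Sharon, Sherbu Cohen and Wendland (2023) for that scheme.

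Our results concern orders of magnitude. The constant $b_0$ is not explicit, and the block length required by the proof is far too large to recommend in practice. Condition (K) excludes the Epanechnikov kernel. We do not know whether one step per bandwidth suffices when consecutive bandwidths have a ratio close to one.

## 3. The necessary number of steps

In this section, $\mathcal X=[0,1]$, the design density satisfies $1/2\le f\le3/2$, and the errors are standard normal. Write $\|g\|_n^2=n^{-1}\sum_ig(X_i)^2$ and
$$
\mathcal R_\nu(\hat m)=\sup_{m\in\mathcal F(\nu,1)}E\|\hat m-m\|_n^2 .
$$
By Theorem 2 and its proof, one path of $O(\log n)$ steps contains, for each $\nu$ in a given compact subinterval of $(0,\infty)$, an iterate with $\mathcal R_\nu=O(n^{-2\nu/(2\nu+1)})$. The next theorem shows that this length has the optimal order, whatever linear learners and deterministic step sizes are used.

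**Theorem 4.** *Let $0<\nu_1<\nu_2$, and let $\mathcal M_n$ be a finite set of linear estimators such that*
$$
\min_{\hat m\in\mathcal M_n}\mathcal R_\nu(\hat m)\le C'n^{-2\nu/(2\nu+1)}\quad\text{for all }\nu\in[\nu_1,\nu_2].
$$
*Then $\mathcal M_n$ has at least $c\log n$ elements for large $n$.*

With a single bandwidth, a power of $n$ steps may be needed even when $\nu$ and $f$ are known. Let $\hat m_{r,h}=\{I-(I-S_h)^r\}Y$, and consider the Hölder continuous density
$$
f(x)=1+\frac15\sum_{j\ge1}2^{-j/2}\cos(2\pi2^jx). \tag{13}
$$

**Theorem 5.** *Let $K$ be the Gaussian kernel, and let $f$ be given by (13). For each $\nu>3/2$ there are $a,c>0$ such that, for large $n$,*
$$
\inf_{h>0}\ \min_{1\le r\le n^a}\mathcal R_\nu(\hat m_{r,h})\ge c\,n^{a}\,n^{-2\nu/(2\nu+1)} .
$$

Both proofs use a standard relation between bias and degrees of freedom. A linear estimator has fitted values $AY$, where the matrix $A$ depends only on the design. Its average conditional variance is $\operatorname{tr}(A^\top A)/n$.

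For an integer $J\le n/\log^2n$, let $\phi_1,\dots,\phi_J$ be disjointly supported copies of a smooth bump, each of width $1/J$. The functions $m=cJ^{-\nu}\sum_j\pm\phi_j$ belong to $\mathcal F(\nu,1)$. On $\mathcal E_n$ we have $\|\phi_j\|_n^2\asymp1/J$, and orthogonality gives $\sum_j\|A\phi_j\|_n^2\le C\operatorname{tr}(A^\top A)/J$. Also, $\|(I-A)\phi_j\|_n^2\ge\frac12\|\phi_j\|_n^2-\|A\phi_j\|_n^2$. Averaging over the signs, we find that, on $\mathcal E_n$,
$$
\operatorname{tr}(A^\top A)\le cJ\quad\Longrightarrow\quad \operatorname*{ave}_{\pm}\|(I-A)m\|_n^2\ge cJ^{-2\nu}. \tag{14}
$$
The constants are uniform for $\nu$ in a compact subinterval of $(0,\infty)$.

**Proof of Theorem 4.** Suppose that one estimator meets the bound at both $\nu$ and $\nu'>\nu$. The bound at $\nu'$ gives $E\operatorname{tr}(A^\top A)\le C'n^{1/(2\nu'+1)}$. Take $J$ to be a large multiple of $n^{1/(2\nu'+1)}$. By Markov's inequality, (14) applies with probability at least $1/2$, so $\mathcal R_\nu\ge cn^{-2\nu/(2\nu'+1)}$. Comparison with the bound at $\nu$ yields $\nu'-\nu\le C/\log n$. At least $c\log n$ estimators are therefore needed to cover $[\nu_1,\nu_2]$. □

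**Proof of Theorem 5.** Put $h_*=n^{-1/(2\nu+1)}$. Choose $0<\gamma\le1/30$ so small that
$$
(1+\gamma)(3+24\gamma)\le2\nu-\gamma.
$$
We show that $\mathcal R_\nu\ge ch_*^{2\nu-\gamma}$ whenever $r\le h_*^{-\gamma}$. This is the assertion with $a=\gamma/(2\nu+1)$.

We work on $\mathcal E_n$. Let $S$ denote the matrix of $S_h$, let $d_i=\sum_jK((X_i-X_j)/h)$, and put $A=I-(I-S)^r$. Both $S$ and $A$ are self-adjoint with respect to the weights $d_i$, and their eigenvalues lie in $[0,1]$.

*Case 1: $h\le h_*^{1+\gamma}$.* We have
$$
\operatorname{tr}(A^\top A)\ge\operatorname{tr}(A^2)\ge\operatorname{tr}(S^2)=\sum_{i,j}\frac{K((X_i-X_j)/h)^2}{d_id_j}.
$$
If $h\ge n^{-1}\log^2n$, the last sum is of order $1/h$. For smaller $h$, we have $d_i\le C\log^2n$, and the diagonal terms contribute at least $cn/\log^4n$. In both cases, the variance is at least $ch_*^{-1-\gamma}/n=ch_*^{2\nu-\gamma}$.

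*Case 2: $h\ge h_*^{1-2\gamma}$.* All the $d_i$ are of order $n\min(h,1)$. Hence
$$
\operatorname{tr}(A^\top A)\le C\operatorname{tr}(A^2)\le Cr\operatorname{tr}(S)\le Ch_*^{\gamma-1}.
$$
By (14), $\mathcal R_\nu\ge ch_*^{2\nu(1-\gamma)}\ge ch_*^{2\nu-\gamma}$.

*Case 3: $h_*^{1+\gamma}<h<h_*^{1-2\gamma}$.* For large $n$, we have $r\le h^{-2\gamma}$ and $\{\log n/(nh)\}^{1/2}\le h$. Take $m(x)=x$. With $F$ as in Section 2, the Gaussian form of $K$ gives
$$
e:=(I-S_h)m=-h^2F'/F .
$$

Doubling $\omega$ raises $\lambda=e^{-h^2\omega^2/2}$ to the fourth power. So we can choose $\omega=2\pi2^j$ such that $h^{12\gamma}\le\lambda\le h^{3\gamma}$. Then $r\lambda\to0$ and $h\omega\ge1$. Put $\phi(x)=\sin(\omega x)/f(x)$. Let $f_h$ be the convolution of the periodic function (13) with $h^{-1}K(\cdot/h)$. Since $f$ is Hölder continuous of order $1/2$,
$$
|f_h-f|+h|f_h'|\le Ch^{1/2}.
$$

Let $\mathcal I=[h\log n,1-h\log n]$. Bernstein's inequality and a grid argument show that, with probability tending to one,
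$$
|F-f_h|+h|F'-f_h'|+|F\,S_h\phi-\lambda\sin(\omega\,\cdot)|\le Ch\quad\text{on }\mathcal I .
$$
Thus $|S_h\phi-\lambda\phi|\le Ch^{1/2}$ and $|e|\le Ch^{3/2}$ on $\mathcal I$. Outside $\mathcal I$, these two quantities are at most $C$ and $Ch$, and the complement of $\mathcal I$ has $P_n$-measure at most $Ch\log n$. In $L_2(FP_n)$, therefore,
$$
\|S\phi-\lambda\phi\|\le C(h\log n)^{1/2},\qquad \|e\|\le Ch^{3/2}(\log n)^{1/2}.
$$

The same estimates allow us to replace $F'$ by $f_h'$ in $\langle\phi,e\rangle=-h^2\int\phi F'\,dP_n$, and Chebyshev's inequality allows us to replace $P_n$ by $P$. With probability tending to one,
$$
\langle\phi,e\rangle=-h^2\int_0^1\sin(\omega x)f_h'(x)\,dx+O(h^2\log n)
=\tfrac1{10}2^{-j/2}h^2\omega\lambda+O(h^2\log n)\ge c\lambda h^{3/2}.
$$

Since $\|I-S\|\le1$, telescoping gives $\|(I-S)^{r-1}\phi-(1-\lambda)^{r-1}\phi\|\le r\|S\phi-\lambda\phi\|$. Consequently,
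$$
\langle\phi,(I-S)^rm\rangle=\langle(I-S)^{r-1}\phi,e\rangle\ge c\lambda h^{3/2}-Crh^2\log n\ge ch^{3/2+12\gamma},
$$
because $14\gamma<1/2$. As $\phi$ is bounded and $F\asymp1$, the squared bias is at least $ch^{3+24\gamma}\ge ch_*^{2\nu-\gamma}$. □

For the design (13) and $\nu>3/2$, decreasing the bandwidth thus reduces the number of steps needed for the minimax rate from at least a power of $n$ to $O(\log n)$. It remains open whether fewer than $\log n$ steps can suffice, uniformly over rough designs, when $\nu$ is known and the bandwidths are arbitrary.
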